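# Termination and Convergence of Self-Similar Interpolation in Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-similar interpolation of Yukalov, Yukalova and Gluzman represents the energy of the oscillator $x^2/2+gx^m$ by a radical of depth $k$, fitted to $k$ strong-coupling coefficients. These radicals were expected to converge uniformly. We prove that their sequence terminates for every even $m\ge4$. With nonnegative radicands, the largest number of coefficients that can be reproduced is asymptotically $\ln k/\ln\ln k$. When the coefficients of the radical are chosen freely, its least uniform error for the ground state is of exact order $k^{-4/(m+2)}$. Finally, from the original input we construct algebraic formulas that satisfy all the matching conditions and converge uniformly in the coupling, with relative error $\exp(-ck^{(m+2)/2m})$.

## I. Introduction

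Many quantities in quantum mechanics are accessible only through their expansions at weak and at strong coupling, and one wishes to join these by a single formula. The usual test is an energy level $e(g)$ of

$$H=-\frac12\frac{d^2}{dx^2}+\frac12x^2+gx^m,\qquad m=4,6,8,\dots\tag{1}$$

Yukalov, Yukalova and Gluzman [1] proposed nested radicals for this purpose. Their $k$-th approximant reproduces $e(0)$ and $k$ strong-coupling terms. At $k=6$ they found errors of about 2% for the sextic and 3% for the octic oscillator, and concluded that the method gives a uniformly convergent sequence. The same radicals were later fitted to both expansions at once [2], and their parameters were shown to be uniquely determined (see [2–4]). Three difficulties remain.

First, uniqueness does not imply existence. All radicands must stay nonnegative on the physical axis, and this has been checked only at low orders.

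Second, no error estimate is known to us for these radicals, whatever rule fixes their coefficients. The convergence result of Ref. [5] concerns a different nested form.

Third, the rigorous results for other methods are limited. Guida, Konishi and Suzuki [6] proved that order-dependent mappings converge uniformly for the quartic oscillator. Their bound from $k$ weak-coupling coefficients is at best $\exp(-ck^{1/3})$. Kleinert's variational interpolation [7] uses both expansions, without a proved error bound. Borel summability [8] holds for all $m$, but gives no uniform estimate at finite order.

Below we settle these questions for all the oscillators (1). Section III disproves the convergence claim of Ref. [1]: only finitely many of its approximants have nonnegative radicands. Section IV finds the best accuracy of these radicals and a choice of coefficients that attains it. Section V constructs, from the same data, formulas that converge faster than any power of $k$. The three results are Eqs. (22), (29) and (37).

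## II. Root Approximants

Let $e(g)$ be the level with number $K$, so that $a_0=e(0)=K+\frac12$. Rescaling $x$ gives

$$e(g)=g^{\delta/2}E(\lambda),\qquad \lambda=g^{-\delta},\qquad \delta=\frac4{m+2},\tag{2}$$

where $E(\lambda)$ is the corresponding eigenvalue of $-\frac12d^2/dx^2+\frac12\lambda x^2+x^m$. These operators form an entire family with compact resolvent, and $E$ is analytic near every real $\lambda$ [9]. Thus the strong-coupling series

$$E(\lambda)=\sum_{n\ge0}b_n\lambda^n,\qquad b_0>0,\quad b_1=\tfrac12\langle x^2\rangle>0,\tag{3}$$

converges near zero.

The radicals of Ref. [1] are generated by

$$R_1=1+A_1g,\qquad R_{j+1}=R_j^{\nu_j}+A_{j+1}g^{j+1},\qquad \nu_j=1+\frac{1-\delta}{j},\tag{4}$$

$$e_k^*(g)=a_0R_k^{\delta/2k}.\tag{5}$$

For $k=6$ and $m=6,8$ these are Eqs. (52) and (60) of that paper. The same exponents are prescribed in Ref. [2].

Since $j\nu_j<j+1$, the first negative $A_j$ would make $R_j$ negative at large $g$. Hence all radicands are nonnegative on $g\ge0$ exactly when all $A_j\ge0$. We call such an approximant *admissible*.

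We say that $e_k^*$ *reproduces $L$ terms* if $g^{-\delta/2}(e_k^*-e)=o(\lambda^{L-1})$ as $\lambda\to+0$. With $P_j=R_j/g^j$ and $V=(E/a_0)^{2/\delta}$, the recursion and this condition become

$$P_{j+1}=A_{j+1}+\lambda P_j^{\nu_j},\qquad P_k=V^k+o(\lambda^{L-1}).\tag{6}$$

Let $L_k$ be the largest $L$ possible for an admissible approximant of depth $k$. The construction of Ref. [1] requires $L_k\ge k$.

Throughout, $c$ and $C$ are positive constants independent of $k$ and $g$. The notation $a\asymp b$ means $c\le a/b\le C$, and $[\tau^n]$ extracts a Taylor coefficient.

## III. Matching Conditions

This section uses only that $0<\delta<1$ and that $V$ is real analytic at zero, with $V(0)>0$ and $V'(0)>0$. We let $k\to\infty$ and consider orders $n=O(\ln k)$.

**A. Expansion of the Radical**

Put $\tau=k\lambda V'(0)/V(0)$, so that $V^k/V(0)^k=\exp[\tau+O(\tau^2/k)]$. By Cauchy's estimate on $|\tau|=n$, the $n$-th coefficient of this function is $[1+O(n^3/k)]/n!$.

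While the outer coefficients are positive, the functions $F_l=P_{k-l}/A_{k-l}$ obey

$$F_l=1+d_l\,\tau F_{l+1}^{1+\varepsilon_{l+1}},\qquad \varepsilon_l=\frac{1-\delta}{k-l}.\tag{7}$$

Given $A_k=V(0)^k$, positive $d_0,d_1,\dots$ correspond one-to-one to positive $A_{k-1},A_{k-2},\dots$. Repeated binomial expansion gives

$$[\tau^n]F_0=\sum_r d^r\prod_{l=1}^h\binom{(1+\varepsilon_l)r_{l-1}}{r_l},\qquad d^r=d_0^{r_0}\cdots d_h^{r_h},\tag{8}$$

as in the Stieltjes–Rogers expansion of a continued fraction [10]. The sum is over sequences of positive integers with $r_0=1$ and $r_0+\dots+r_h=n$.

The sequence $(1,\dots,1)$ gives the monomial $q_n=d_0\cdots d_{n-1}$. Every other monomial has a repeated factor and has $h\le n-2$. Its coefficient is a polynomial in the $\varepsilon_l$ that vanishes at zero and is bounded by $8^n$ for $|\varepsilon_l|\le1$. Writing $\varepsilon=(1-\delta)/k$, we obtain the matching equations

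$$\frac{1+O(n^3/k)}{n!}=\left[1+O\!\left(\frac nk\right)\right]q_n+\varepsilon{\sum_r}'\left[B(r)+O\!\left(\frac{C^n}k\right)\right]d^r.\tag{9}$$

The prime omits $(1,\dots,1)$. The number $B(r)$ is the derivative of the coefficient at zero when all $\varepsilon_l$ are equal, and $|B(r)|\le8^n$.

Let $T_n=\sum'B(r)d^r$. Differentiating (7) at zero and subtracting the contribution of $q_n$ yields

$$\sum_nT_n\tau^n=\sum_{l\ge1}q_l\tau^l\varphi(G_l-1),\qquad G_l=\sum_{i\ge0}\frac{q_{l+i}}{q_l}\tau^i,\tag{10}$$

where

$$\varphi(W)=(1+W)\ln(1+W)-W=\sum_{i\ge2}\frac{(-W)^i}{i(i-1)}.$$

The $l$-th term in (10) collects the monomials whose first repeated factor is $d_l$.

**B. Linear Correction**

Denote by $T_n^0$ the value of $T_n$ at $q_l=1/l!$. In this case

$$G_l=l\int_0^1(1-s)^{l-1}e^{\tau s}\,ds.$$

The zeros of $G_1=(e^\tau-1)/\tau$ nearest to the origin are $\pm2\pi i$.

For $l\ge2$ there are no zeros with $|\mathrm{Im}\,\tau|\le2\pi$. This follows from a sign argument of Schoenberg's type [11]. Real zeros are impossible, so let $\tau=a+ib$ with $0<|b|\le2\pi$. The function $f=(1-s)^{l-1}e^{as}$ increases up to some $s_0\in[0,1)$ and then decreases to $f(1)=0$. Therefore

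$$\eta(s)=\cos b\left(s-\frac{s_0}2\right)-\cos\frac{bs_0}2=2\sin\frac{bs}2\,\sin\frac{b(s_0-s)}2$$

has the sign of $f'$, and $-\int_0^1f\eta'=\int_0^1f'\eta>0$. But $G_l(\tau)=0$ would make the first integral vanish.

For $l\ge20$ we also have $|G_l-1|\le1/2$ in $|\tau|\le7$. Hence the sum (10) equals

$$(e^\tau-1)\ln(1+\tau^2/4\pi^2)$$

plus a function analytic in a disc of radius greater than $2\pi$. Expanding $e^\tau-1$ at $\pm2\pi i$, Darboux's method [10] gives

$$T_n^0=-2\,\mathrm{Re}\left[\frac{(2\pi i)^{1-n}}{n(n-1)}+\frac{(2\pi i)^{2-n}}{n(n-1)(n-2)}\right]+O\!\left(\frac1{n^4(2\pi)^n}\right).$$

Thus, for both $n=2j+1$ and $n=2j+2$,

$$n!\,T_n^0\sim(-1)^{j+1}\mu_j,\qquad \mu_j=\frac{2(2j-1)!}{(2\pi)^{2j}}\qquad(j\to\infty).\tag{11}$$

Let $j_*$ be the least odd $j$ with $\varepsilon\mu_j\ge1/2$, and put $N=2j_*+1$. By Stirling's formula,

$$N\sim\frac{\ln k}{\ln\ln k},\qquad N!=k^{1+o(1)},\qquad C^N=k^{o(1)}.\tag{12}$$

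**C. Outer Coefficients**

We show by induction that the successive solutions of the matching equations satisfy

$$n!\,q_n=1-\varepsilon\,n!\,T_n^0+O(k^{-1/4}),\qquad n\le N.\tag{13}$$

Where (13) is already known, it gives $1/3\le n!q_n\le2$ for $n\le N-3$, and $1/2\le n!q_n\le CN^2$ for $n=N-2,N-1$. Hence $0<d_l\le6$ for $l\le N-4$, and the next three $d_l$ are $O(N^4)$. A monomial of degree at most $N+8$ has at most eleven factors with $l\ge N-3$. All such monomials in the known variables are therefore bounded by $k^{o(1)}$.

Put $N'=\lfloor N/2\rfloor$, so that $N'!=k^{1/2+o(1)}$. For $n\le N'$, Eq. (9) now gives $n!q_n=1+O(k^{-2/5})$. A monomial involving only $l<N'$ thus differs by at most $k^{-2/5+o(1)}$ from its value at $q_l=1/l!$. Any other monomial contains the factor $q_{N'}$, and both its values are at most $k^{-1/2+o(1)}$.

Consequently the primed sum in (9) is $T_n^0+O(k^{-1/3})$. Multiplication by $n!\le k^{1+o(1)}$ completes the induction.

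Since $q_n>0$ for $n<N$, and the remaining $A_j$ may be any positive numbers, we have $L_k\ge N$.

**D. Loss of Positivity**

Formula (13), if continued, would give a negative coefficient by order $N+4$. However, $q_N$ or $q_{N+1}$ may be accidentally tiny, and then the linear approximation fails. We must therefore keep the nonlinear terms.

Suppose that, along a sequence $k\to\infty$, admissible approximants reproduce $N+9$ terms.

We may assume that $d_0,\dots,d_{N+7}>0$. Indeed, let $A_{k-l-1}$ be the first vanishing coefficient, beginning a run of $r$ zeros. If $r>N+8$, then $P_{k-l}-A_{k-l}=O(\lambda^{N+9})$. Otherwise this difference begins with a power $\lambda^\beta$, where $r+1<\beta<r+2$. It puts the noninteger power $\lambda^{l+\beta}$ into $P_k$, so matching requires $l+\beta>N+8$. In both cases the equations hold with $d_l=0$. Replacing $d_l,\dots,d_{N+7}$ by sufficiently small positive numbers preserves (9).

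Put $\beta_i=N!\,q_{N+i}$ and $x_i=\beta_{i+1}/\beta_i$, and define

$$S_i=[\tau^i]\sum_{j\ge0}\beta_j\tau^j\varphi\Big(\sum_{l\ge1}\frac{\beta_{j+l}}{\beta_j}\tau^l\Big),\qquad M_i=\max_{0\le j\le i-2}\beta_jx_j^{\,i-j},\tag{14}$$

with $M_0=M_1=0$. If a monomial of degree $i$ has a repeated factor $x_j$ and largest factor $x_l$, then

$$\beta_0x_0^{r_0}\cdots x_h^{r_h}\le\beta_lx_l^{\,i-l}\,\frac{x_j}{x_l}\le M_i\,\frac{x_j}{x_l}.\tag{15}$$

Take $n=N+i$ in (9), with $i\le8$, multiply by $N!$, and split the primed sum into three parts.

- Monomials with $h<N$ give $N!\,[T_n^0+O(k^{-1/3})]$, as in Subsec. C.
- Those whose first repeated factor has index at least $N$ give $S_i+o(M_i)$.
- The others have fewer than $i$ factors with index at least $N$. They give at most $k^{o(1)}Y_i$, where $Y_i=1+\max_{i'<i}(\beta_{i'}+M_{i'})$.

Since $q_N>0$, Eq. (13) forces $1/2\le\varepsilon\mu_{j_*}\le1+o(1)$, so $\varepsilon N!\,T^0_{N+i}$ is bounded. The equations then give $\beta_{i'}\le C+k^{-1+o(1)}Y_i$ for $i'<i$. Distinguishing whether $x_j$ exceeds $k^{1/20}$, we also have

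$$\beta_jx_j^{\,i'-j}\le k^{2/5}\beta_j+k^{-1/20}M_i\qquad(j\le i'-2).$$

Hence $Y_i=O(k^{2/5}+k^{-1/20}M_i)$, and the third part can be absorbed into the errors. We arrive at

$$0<\beta_i=h_i-\varepsilon\,[S_i+o(M_i)],\qquad 2\le i\le8,\tag{16}$$

where $h_i=N!/(N+i)!-\varepsilon N!\,T^0_{N+i}+O(k^{-1/4})$. By (11),

$$h_i=O(1),\qquad h_2\asymp1,\qquad h_3\asymp1/N,\qquad -h_4\asymp1.\tag{17}$$

It remains to show that (16) and (17) are incompatible. Pass to a subsequence on which all ratios considered below have limits in $[-\infty,\infty]$. Write $y=x_1$ and $s=x_0/x_1$.

The monomials of $S_i$ containing only $x_0$ and $x_1$ sum to $\beta_2y^{i-2}p_i(s)$, where

$$\sum_ip_i\tau^i=s^{-1}\varphi(s\tau+s\tau^2)+\tau\varphi(\tau).$$

Explicitly,

$$\begin{aligned}
6p_3&=3+6s-s^2,\\
12p_4&=s^3-6s^2+6s-2,\\
60p_5&=5-30s^2+20s^3-3s^4,\\
60p_6&=2s^5-15s^4+30s^3-10s^2-3,\\
210p_7&=7+70s^3-105s^4+42s^5-5s^6.
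\end{aligned}\tag{18}$$

They satisfy

$$7p_7+5sp_6+3sp_5=\frac7{30}.\tag{19}$$

The first complete sums are

$$S_3=\beta_2y\,p_3(s),\qquad S_4=\beta_2\left[y^2p_4(s)+x_2(x_0+y)+\tfrac12x_2^2\right].\tag{20}$$

We have $p_4\ge cs^3$ for $s\ge5$, and $p_3\ge1/2$ for $0\le s\le6$. This proves the following rule, which also holds with all indices shifted.

(∗) *If $S_4\le o(M_4)$, then $x_0,x_2=O(x_1)$, $M_4\asymp\beta_2x_1^2$, and $S_3\ge cM_3$.*

The rule applies by (16) at $i=4$. The equations with $i=2,3,4$ then give

$$\beta_2\asymp1,\qquad \beta_3=O(1),\qquad \varepsilon y^2\ge c,\qquad \beta_4=O(\varepsilon y^2).$$

From now on $s$ denotes its finite limit.

Let $S_i'$ and $M_i'$ be the parts of (14) with $j\ge3$. Then $M_i\asymp y^{i-2}+M_i'$ and

$$S_i=\beta_2y^{i-2}p_i(s)+S_i'+o(M_i).$$

Indeed, each omitted monomial contains $x_2$ and repeats one of $x_0,x_1,x_2$. If its largest factor is $O(y)$, it is $O(\beta_3y^{i-3})$. Otherwise it is $o(M_i)$ by (15). Since $\varepsilon y^3\to\infty$, Eq. (16) implies

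$$\beta_2y^{i-2}p_i(s)+S_i'\le o(y^{i-2}+M_i'),\qquad 5\le i\le8.\tag{21}$$

At $i=5$ we have $S_5'=M_5'/2$. Therefore $p_5(s)\le0$, $M_5'=O(y^3)$ and $\beta_5=O(\varepsilon y^3)$.

Suppose that $M_7'=o(y^5)$ or $S_7'\ge cM_7'$. Then (21) gives $p_7(s)\le0$ and $M_7'=O(y^5)$. It follows that

$$M_6'\le\beta_4^{1/3}(M_7')^{2/3}+(\beta_5M_7')^{1/2}=o(y^4),$$

so $p_6(s)\le0$ as well. This contradicts (19).

Hence $M_7'\ge cy^5$ and $S_7'\le o(M_7')$. The rule (∗), shifted by three, gives $x_3=O(x_4)$, $\beta_5x_4^2\ge cy^5$ and $S_6'\ge cM_6'$. In particular $x_4/y\to\infty$, and $p_6(s)\le0$ by (21). Two cases remain.

In the first case $x_3\asymp x_4$. Then $\beta_4=o(\varepsilon y^2)$ and $\beta_3=o(\varepsilon y)$. Equation (16) at $i=3$ gives $h_3=O(\varepsilon y)$, so $\varepsilon y^2\to\infty$. At $i=4$ it now gives $p_4(s)=0$. The polynomial $p_4$ is negative on $[0,1]$, so $s>1$. Division by $p_4$ leaves $60p_6(s)=12s^2-6s-3>0$, a contradiction.

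In the second case $x_3=o(x_4)$. The terms with $j=3$ are then negligible in $S_7'$ and $S_8'$, by the first inequality in (15) and by $\beta_3x_3^{i-3}=\beta_4x_3^{i-4}$. Up to negligible errors, these sums are $S_3$ and $S_4$ shifted by four. Since $M_8'\ge\beta_5x_4^3$, we have $M_8'/y^6\to\infty$, and (21) gives $S_8'\le o(M_8')$. The rule (∗) yields $S_7'\ge cM_7'$, again a contradiction.

We have proved that *for every even $m\ge4$, every level, and all sufficiently large $k$,*

$$\boxed{N\le L_k\le N+8,\qquad L_k\sim\frac{\ln k}{\ln\ln k}.}\tag{22}$$

In particular, the matching conditions of Ref. [1] have an admissible solution for only finitely many $k$. The numbers $\mu_j$ first exceed unity at $j=9$, that is, at order $19$. This suggests why six orders did not reveal the obstruction.

## IV. Best Root Approximants

We now drop the matching conditions. For the ground state, define

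$$\Delta_k=\inf_{A_j\ge0}\ \sup_{g\ge0}\left|\ln\frac{e_k^*(g)}{e(g)}\right|.$$

Put

$$\gamma_j=\prod_{i=2}^j\left(1-\frac\delta i\right)\asymp j^{-\delta},\qquad c_j=j\gamma_j,\qquad \Phi_j=\frac{\ln R_j}{c_j},\qquad \Phi_0=0.$$

Then $c_1=1$ and $c_{j+1}=\nu_jc_j$, so (4) becomes

$$e^{c_j\Phi_j}=e^{c_j\Phi_{j-1}}+A_jg^j.\tag{23}$$

With $Y=(2/\delta)\ln(e/a_0)$, the error is

$$\ln\frac{e_k^*}{e}=\frac\delta2\,(\gamma_k\Phi_k-Y).\tag{24}$$

**A. Lower Bound**

Suppose that the uniform error is $o(\gamma_k)$ along a subsequence. At weak coupling $Y=ag+o(g)$ with $a>0$. Set $g=\gamma_kx/a$ and $A_jg^j=\alpha_jx^j$. Then $\Phi_k\to x$ uniformly on $[0,8]$. Since $\Phi_j\le\Phi_k$, Eq. (23) gives $\alpha_j\le8^{-j}e^{9c_j}$.

Because $c_j=o(j)$, there is a fixed $J\ge1$ such that

$$|\alpha_jx^je^{-c_j\phi}|\le2^{-j}\qquad(j>J,\ |x|\le2,\ |\phi|\le3).$$

Starting from $\tilde\Phi_k=x$, run (23) backwards:

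$$\tilde\Phi_{j-1}=\tilde\Phi_j+\frac1{c_j}\ln\left(1-\alpha_jx^je^{-c_j\tilde\Phi_j}\right).\tag{25}$$

Each step changes the function by at most $2^{1-j}$. Hence $\tilde\Phi_J$ is analytic and bounded by $3$ in $|x|<2$, and equals $x+O(x^2)$. On real values each step has Lipschitz constant at most $(1-2^{-j})^{-1}$. Therefore $\tilde\Phi_J-\Phi_J\to0$ on $[0,1]$.

Take convergent subsequences of $\alpha_1,\dots,\alpha_J$ and of $\tilde\Phi_J$. The limit is a finite radical $R_J(x)$, with $\alpha_1=1$ and $\alpha_j\ge0$, that extends analytically and without zeros to $|x|<2$. We show that no such radical exists.

Moving left from zero, let $x_0\in[-1,0)$ be the first point where some $R_j$, $j\le J$, vanishes. All the radicands are continuously differentiable on $[x_0,0]$. The functions $D_j=jR_j-xR_j'$ obey

$$D_1=1,\qquad D_{j+1}=R_j^{\nu_j-1}(\nu_jD_j+\delta R_j),\tag{26}$$

and are thus nonnegative there.

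Suppose that $R_j(x_0)=0$. If $j=1$ or $R_{j-1}(x_0)>0$, then $D_j(x_0)>0$ and the zero is simple. Otherwise $\alpha_j=0$ and $R_j=R_{j-1}^{\nu_{j-1}}$. By induction, every vanishing radicand is asymptotic to a positive multiple of $(x-x_0)^\beta$, where $\beta$ is a possibly empty product of the $\nu_i$.

Every radicand after the first vanishing one therefore has the form

$$\text{polynomial}+[c+o(1)]\,(x-x_0)^\beta,\qquad c>0,$$

with $\beta$ a nonempty product of the $\nu_i$. A step from a vanishing radicand creates this form, and a step from a positive radicand preserves it.

Such a product is never an integer. Indeed, a prime dividing the denominator of $\delta$ divides the reduced denominator of each $\nu_i$. Thus $R_J$ either vanishes or is singular at $x_0$. This contradiction proves that $\Delta_k\ge c\gamma_k$ for large $k$.

**B. Optimal Coefficients**

The order $\gamma_k$ is attained by

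$$A_j=\inf_{g>0}\ g^{-j}\left[\frac{e(g)}{a_0}\right]^{2c_j/(\delta\gamma_k)}.\tag{27}$$

This adapts the choice of coefficients by supporting lines, familiar from the theory of entire functions [12].

Regard $Y$ as a function of $v=\ln g$. The Hellmann–Feynman and virial theorems give $0<Y'<1$ and

$$\frac{Y'}{1-Y'}=\left(1+\frac m2\right)e^{\delta v}\,\frac{\langle x^m\rangle_\lambda}{\langle x^2\rangle_\lambda}.$$

The last ratio decreases with $\lambda$. To see this, take the positive ground states $\psi_1,\psi_2$ at $\lambda_1<\lambda_2$. The Wronskian $\psi_2'\psi_1-\psi_1'\psi_2$ vanishes at zero and at infinity. Its derivative

$$\{(\lambda_2-\lambda_1)x^2-2[E(\lambda_2)-E(\lambda_1)]\}\,\psi_1\psi_2$$

is first negative and then positive. So $\psi_2/\psi_1$ decreases on $x>0$, and the mean of $x^{m-2}$ with weight $x^2\psi^2$ is smaller at $\lambda_2$. It follows that

$$Y''\ge\delta\,Y'(1-Y').\tag{28}$$

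By (27), $\ell_j=(\gamma_k/c_j)\ln(A_jg^j)$ is the supporting line of $Y$ with slope $\sigma_j=\gamma_k/\gamma_j$. Add $\ell_0=0$ and $\sigma_0=0$, so that $\ell_0$ and $\ell_k$ are the two asymptotes. The slopes increase from $0$ to $1$ in steps of at most $\gamma_k$, and $\gamma_k\Phi_k\ge\ell_j$ for every $j$.

At a given $v$, take the nearest $\sigma_j$ below $Y'$ if $Y'\le1/2$, and the nearest above otherwise. By (28),

$$Y-\gamma_k\Phi_k\le Y-\ell_j\le\frac1\delta\int_{\sigma_j}^{Y'}\frac{\sigma-\sigma_j}{\sigma(1-\sigma)}\,d\sigma\le\frac{2\gamma_k}\delta.$$

For the opposite bound, put $z_j=\Phi_j-Y/\gamma_k$. Then $z_0\le0$ and $e^{c_jz_j}\le e^{c_jz_{j-1}}+1$. Hence $z_j\le\max(z_{j-1},1)+e^{-c_j}$, and $z_k\le1+\sum_je^{-c_j}\le C$.

Combining these estimates with Subsec. A, we find that *for the ground state of every oscillator (1),*

$$\boxed{\Delta_k\asymp k^{-4/(m+2)}\qquad(k\to\infty).}\tag{29}$$

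The lower bound covers every rule for choosing the coefficients in (4), including the two-sided matching of Ref. [2].

The rule (27) does not need the exact energy. If $\ln e$ is changed by at most $\eta$ in (27), monotonicity of (23) shows that $\ln e_k^*$ changes by at most $\eta$. We may therefore insert the formula of the next section, which uses only $a_0,b_0,\dots,b_{k-1}$.

## V. Convergent Interpolation

To exceed the accuracy (29), the form of the approximant has to change. We now treat an arbitrary level $K$.

**A. Analyticity Domain**

Simon [9] proved analyticity of $E$ at large $|\lambda|$ in closed subsectors of $|\arg\lambda|<\pi$. We need a larger region. We show that, for some $\Lambda_0$, the function $E(\omega^2)$ is analytic and satisfies

$$\left|\frac{E(\omega^2)}\omega-K-\frac12\right|<\frac12\qquad(\mathrm{Re}\,\omega>1,\ |\omega|^2>\Lambda_0).\tag{30}$$

For large real $\omega$, this disc contains only level $K$. By continuity of the Riesz projection, it suffices to exclude eigenvalues on its boundary.

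Suppose that $\omega(a+\frac12)$ is an eigenvalue with $|a-K|=\frac12$, along a sequence $\omega=|\omega|e^{i\theta}\to\infty$ with $\mathrm{Re}\,\omega>1$. Let $\psi$ be an even or odd eigenfunction. Put $z=\sqrt{2\omega}\,x$ and $Z^2=|\omega|^{1+1/m}$. For $|z|\le Z$ the equation is

$$\psi''=\left[\frac{z^2}4-a-\frac12+O(|\omega|^{-1/2})\right]\psi.$$

For any solution, the components $v_\pm=\psi'\pm z\psi/2$ satisfy

$$v_\pm'=\pm\frac z2v_\pm+O\!\left(\frac{\|v\|}{|z|}\right),\qquad d\ln\|v\|\le\frac{|d\,\mathrm{Re}\,z^2|}4+C\frac{|dz|}{|z|}.\tag{31}$$

We normalize solutions by $|\psi(0)|+|\psi'(0)|=1$.

Multiply the original eigenvalue equation by $\bar\psi/\omega$, integrate from $x>0$ to infinity, and take the real part. This gives $\mathrm{Re}(e^{-i\theta}\bar\psi\,d\psi/dx)\le0$ when $x^2\mathrm{Re}\,\omega\ge2K+2$. Equivalently, $|v_+|\le|v_-|$ on the ray $z=re^{i\theta/2}$ when $r^2\cos\theta\ge4K+4$. Use the inequality in (31) before this point, and the equation for $v_-$ after it. We obtain $\|v\|\le CZ^C$ at $Ze^{i\theta/2}$.

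Next take the solution $\phi$ with $v_+=0$ at the real point $Z$. Choose a large constant $z_0$. By (31), $|v_+|^2-|v_-|^2$ has a positive derivative at any zero in $[z_0,Z]$. It is negative at $Z$, and hence throughout that interval. The equation for $v_-$ now gives

$$\|v\|\le Cz^Ce^{-z^2/4}\qquad(z_0\le z\le Z).$$

Continuing along the arc $|z|=Z$, we get $\|v\|\le CZ^Ce^{-Z^2\cos\theta/4}$ at $Ze^{i\theta/2}$.

Since $Z^2\cos\theta\ge|\omega|^{1/m}$, the Wronskian of $\psi$ and $\phi$ tends to zero. Along a subsequence they therefore converge to proportional nonzero solutions of the harmonic equation. The limit has definite parity and Gaussian decay, so the limit of $a$ is a nonnegative integer. This contradicts $|a-K|=\frac12$ and proves (30).

**B. Interpolation Formula**

We combine conformal re-expansion (see [13]) with extrapolation by a polynomial of restricted degree (compare [14]). For an integer $p\ge2$, introduce

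$$\zeta=\lambda+1+\frac1p,\qquad w=\left(\zeta^{1/2p}-1\right)^p,\qquad u=\frac{w-w_0}{w+w_0},\tag{32}$$

where $w_0>0$ is the value of $w$ at $\lambda=0$.

Let $\mathrm{Re}\,w>0$ and $\xi=w^{1/p}$, so that $\sqrt\zeta=(1+\xi)^p$. Using $\cos(\pi l/2p)\ge1-l/p$ in the binomial expansion gives

$$\mathrm{Re}\sqrt\zeta\ge(1+|\xi|)^{p-1}\ge|\zeta|^{1/4}.$$

Thus the points with $|\zeta|>\Lambda$ lie in the region (30), for a constant $\Lambda$ independent of $p$. The other points have $1\le|\zeta|\le\Lambda$ and $|\arg\zeta|\le\pi|\xi|=O(1/p)$. For large $p$, they correspond to a thin neighbourhood of $0\le\lambda\le\Lambda$, where $E$ is analytic.

Fix such a $p$. Then $E/\sqrt\zeta=\sum f_ju^j$ is analytic and bounded in $|u|<1$, so $|f_j|\le C$. The first $k$ coefficients $f_j$ follow from $b_0,\dots,b_{k-1}$ by re-expansion. With $t=g^{\delta/2}$, define

$$e_{\rm s}(t)=t\sqrt\zeta\,\sum_{j<k}f_ju^j.\tag{33}$$

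Put

$$X=k^{1/(2-\delta)},\qquad t_0=\frac Xk=X^{\delta-1},\qquad J=\lfloor\kappa X\rfloor,$$

where $\kappa>0$ is a small constant. Let $e_{\rm w}(t)$ be the polynomial of degree less than $J$ such that $e_{\rm w}(0)=a_0$ and $e_{\rm w}-e_{\rm s}=O((t-t_0)^{J-1})$. Our approximant is

$$\hat e_k=\chi\,e_{\rm w}+(1-\chi)\,e_{\rm s},\qquad \chi=\frac1{1+(t/2t_0)^{3k}}.\tag{34}$$

For large $k$ it is algebraic, real, and nonsingular on $g>0$. It equals $a_0$ at $g=0$. Since $J\le k$, it also reproduces $k$ strong-coupling terms. These are exactly the conditions imposed in Ref. [1].

**C. Error Estimate**

We use the estimate of Graffi, Grecchi and Simon [8]. There is $g_0>0$ such that, for $|g|<g_0$, $|\arg g|\le\pi/4$ and all $j\ge1$,

$$\Big|e(g)-\sum_{i<j}a_ig^i\Big|\le\left(Cj^{(m-2)/2}|g|\right)^j.\tag{35}$$

The weak-coupling coefficients $a_i$ with $i\ge1$ enter only this proof.

Let $Q(t)$ collect the terms $a_ig^i=a_it^{i(m+2)/2}$ of degree less than $J$. On $0\le t\le4t_0$, and on the disc $\mathcal D=\{|t-t_0|\le t_0/(m+2)\}$, Eq. (35) gives

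$$|e-Q|\le(CJ^{1-\delta}t_0)^J\le(C\kappa^{1-\delta})^J$$

for small $\kappa$.

As $t\to0$ we have $w\sim1/t$, and $w$ is monotonic for real $t$. Hence $|u|\le1-ct_0$ on $\mathcal D$ and for all real $t\ge t_0$. On these sets,

$$|e_{\rm s}/e-1|\le Ck\,e^{-cX}.\tag{36}$$

The polynomial $(e_{\rm w}-Q)/t$ is the Taylor polynomial of $(e_{\rm s}-Q)/t$ at $t_0$. Cauchy's estimate on $\mathcal D$ therefore gives, for $t\ge0$,

$$|e_{\rm w}-Q|\le\left[C\left(1+\frac t{t_0}\right)\right]^J\left[Ck\,e^{-cX}+(C\kappa^{1-\delta})^J\right].$$

The constants here do not depend on $\kappa$. Choosing $\kappa$ small gives $|e_{\rm w}-e|\le e^{-J}$ on $[0,4t_0]$ for large $k$. The same estimate, with the bound on $a_i$ contained in (35), gives $|e_{\rm w}-e|\le C(t/t_0)^J$ for $t\ge4t_0$.

Each piece of (34) is suppressed outside its range of accuracy. For $t\le t_0$ we have $|e_{\rm s}|\le Ck$ and $1-\chi\le2^{-3k}$. For $t\ge4t_0$ we have $\chi|e_{\rm w}-e|\le C2^{2J-3k}$.

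Since $1/(2-\delta)=(m+2)/2m$, we conclude that *for every even $m\ge4$ and every level, with $p$ fixed large enough and then $\kappa$ fixed small enough,*

$$\boxed{\sup_{g\ge0}\left|\frac{\hat e_k(g)}{e(g)}-1\right|\le C\exp\left(-c\,k^{(m+2)/2m}\right)}\tag{37}$$

*for all sufficiently large $k$.*

## VI. Conclusion

The self-similar radicals matched to the strong-coupling series do not form an infinite admissible sequence. The cause is the pair of zeros $\pm2\pi i$ of $(e^\tau-1)/\tau$, which a fractional power turns into branch points. The obstruction does not depend on the Hamiltonian and occurs for every function satisfying the assumptions of Sec. III.

The input of the method is nevertheless sufficient. With the coefficients (27), the same radicals converge at their best possible order. The formula (34) restores all the matching conditions and converges much faster. Table I lists the rates for the three oscillators of Ref. [1].

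**Table I.** Uniform relative errors for the ground state, from $e(0)$ and $k$ strong-coupling coefficients.

| Oscillator | Best radical (5), exact order | Formula (34), upper bound |
|---|---|---|
| Quartic | $k^{-2/3}$ | $\exp(-ck^{3/4})$ |
| Sextic | $k^{-1/2}$ | $\exp(-ck^{2/3})$ |
| Octic | $k^{-2/5}$ | $\exp(-ck^{5/8})$ |

These results are asymptotic and do not affect the low-order accuracy reported in Ref. [1]. We have not determined the first order at which matching fails, or numerical values of $p$ and $\kappa$. Radicals with complex coefficients, and the double-well, resonance and nonlinear models, are not treated here.
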